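\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence to the translating soliton]{A Short Proof of the Convergence of
Curve Shortening Flow to a Translating Soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Choi, K.~Choi and Daskalopoulos proved that, for $\alpha>\frac12$, the
$\alpha$-curve shortening flow carries a complete convex curve asymptotic to two
parallel lines to the translating soliton between those lines. We give a short
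proof which treats all these exponents at once and needs no entropy and no
curvature estimates along the ends. The support function of the rescaled flow is
concave in the scaling parameter. The growth rate given by barriers can therefore
be differentiated, and this identifies the limit of the curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$. A \emph{strictly convex complete solution} of the $\alpha$-curve
shortening flow ($\alpha$-CSF) is a family of embeddings $X(\cdot,t):\R\to\R^2$,
$t\ge0$, whose images $M_t$ are the boundaries of closed convex regions $K_t$, and
which for $t>0$ is smooth, has curvature $\ka>0$, and satisfies
\begin{equation}\label{eq-flow}
\partial_t X(p,t)=\ka^\alpha(p,t)\,n(p,t).
\end{equation}
Here $n$ is the unit normal pointing into $K_t$. At the initial time we ask only
that $X(p,t)\to X(p,0)$ as $t\to0$, for each $p$.

\medskip

Solitons of all three types arise as limits when $\alpha=1$. Closed convex curves
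approach shrinking circles, by the work of Gage \cite{Ga} and Gage--Hamilton
\cite{GH}, and asymptotically conical entire graphs approach expanders, by the
work of Ecker--Huisken \cite{EH}. The corresponding result for translators is due
to B.~Choi, K.~Choi and Daskalopoulos. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{CCD}]\label{thm-main}
Let $\alpha>\frac12$, and let $M_0\subset\R^2$ be a smooth, complete, non-compact
embedded curve of positive curvature whose ends are asymptotic to a pair of
parallel lines. Exactly one strictly convex complete solution of the $\alpha$-CSF
starts from $M_0$. As $t\to\infty$ it converges locally smoothly, modulo
translations along the lines, to the translating soliton asymptotic to the same
lines. This soliton is unique up to such translations.
\end{theorem}

For $\alpha=1$ the limit is a Grim Reaper. The range of exponents is optimal, since
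for $\alpha\le\frac12$ no translator lies between two parallel lines; see Urbas
\cite{Ur}.

The proof in \cite{CCD} rests on the monotonicity of an entropy. Most of the work
there goes into the boundary terms of this entropy, which call for a H\"older
barrier at the ends, decay estimates for two derivatives of the speed, and a lower
curvature bound of fast diffusion type when $\alpha<1$. The same authors later
treated the $\alpha$-Gauss curvature flow in higher dimensions \cite{CCD2}, again
by a monotonicity formula, and under an additional hypothesis when $\alpha<1$. For
$\alpha=1$, Wang--Wo \cite{WW} and Park \cite{Pa} proved stability results for
graphs which need not be convex but lie at bounded vertical distance from a Grim
Reaper. Park identifies limit flows by means of barriers and Hamilton's Harnack
inequality.

\begin{remark}[\textit{Local convergence}]
Convergence is meant as in \cite{CCD}. If the lines are $\{x_1=\pm1\}$, then the
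functions whose graphs are the $M_t$ converge in $C^\infty_{\rm loc}((-1,1))$
after constants are subtracted; see Theorem \ref{thm-goal}. For $\alpha>1$ the
limit graph has finite height, and the complete translator consists of this graph
and two vertical half-lines.
\end{remark}

\begin{remark}[\textit{Quoted results}]
As in \cite{CCD}, the existence of a solution is taken from \cite{CDKL}. The only
other input is interior regularity for linear uniformly parabolic equations. Both
are stated where they are used. No result of \cite{CCD} and no Harnack inequality
for the flow is assumed.
\end{remark}

\noindent\textit{Discussion on the Proof}: Let $S(\theta,t)$ be the support
function of $M_t$, and let
\[
S^\lambda(\theta,t)=\lambda\,S(\theta,\lambda^{-1-\alpha}t)
\]
be that of the flow rescaled by $\lambda>0$. One comparison lemma yields two facts.
First, $S^\lambda$ is concave in $\lambda$. Second,
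$S^\lambda/t\to-\lambda^{-\alpha}m\sin\theta$ as $t\to\infty$, where $m$ is the
speed of the translator. A limit of concave functions can be differentiated
wherever it is smooth. Differentiating at $\lambda=1$ gives
$\ka^\alpha\to m\sin\theta$, and $\ka^\alpha=m\sin\theta$ is the equation of the
translator. The assumption $\alpha>\frac12$ serves only to make $m$ finite.

The ingredients have the following origins. The concavity is a form of the Harnack
inequality of Chow \cite{Ch}, Hamilton \cite{Ha} and Andrews \cite{An}. That such
inequalities are concavity statements, and can be proved as such, is explained for
closed hypersurfaces by Bourni--Langford \cite{BL}. Our derivation combines scaling
with comparison, in the manner of B\'enilan--Crandall \cite{BC}, and uses Minkowski
combinations as subsolutions, a familiar device (see \cite{ILS}). The convergence
of derivatives of concave functions is classical \cite[Theorem 25.7]{Ro}. From
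\cite{CCD} we take the formula for the translator, the rescaling argument for
uniqueness, and the use of slightly wider and narrower translators as barriers.
These barriers are already paired there with the Harnack inequality, to bound the
curvature and, once the limit is known to be a translator, to find its speed. What
we add is the observation that the same pair determines the limit of the curvature
in every normal direction, so that the entropy and the estimates behind it can be
dropped.

\section{Preliminaries and Comparison Principle}

After a rigid motion and a parabolic rescaling, $M_0$ is the graph of a convex
function on $(-1,1)$ which tends to $+\infty$ at both endpoints, and $0\in K_0$.
By the case $n=1$ of \cite[Theorem 1.1]{CDKL}, a smooth graph of positive
curvature over a bounded open interval, tending to $+\infty$ at both endpoints, is
for every $\alpha>0$ the initial curve of a strictly convex complete solution
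defined for all $t\ge0$. From now on $M_t$ is \emph{any} such solution starting
from $M_0$.

The regions $K_t$ are convex and their boundary points move continuously, so they
vary continuously in the local Hausdorff sense. They decrease in $t$. Indeed, the
distance from a fixed point to $K_t$ increases as long as it is positive, because
the tangent line at the nearest point recedes with speed $\ka^\alpha$. Hence, for
some $C_0$,
\begin{equation}\label{eq-strip}
K_t\subset K_0\subset[-1,1]\times[-C_0,\infty).
\end{equation}

Put $n(\theta)=(\cos\theta,\sin\theta)$ and $Q=(0,\pi)\times(0,\infty)$. For $t>0$,
the region $K_t$ is an unbounded convex subset of a half-strip and $\ka>0$, so the
inner normals of $M_t$ are exactly the $n(\theta)$ with $0<\theta<\pi$, each taken
once. Let $P(\theta,t)=(x_1(\theta,t),x_2(\theta,t))$ be the point with normal
$n(\theta)$, and regard $\ka$ as a function of $(\theta,t)$. Both are smooth on
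$Q$. By completeness, $x_2(\theta,t)\to+\infty$ as $\theta\to0$ or $\theta\to\pi$.
The \emph{support function} is
\[
S(\theta,t)=\sup_{p\in\R}\,\la-n(\theta),X(p,t)\ra,
\qquad(\theta,t)\in\overline Q,
\]
and $S(\cdot,0)\ge0$ since $0\in K_0$. On $Q$ we have $S=-\la n,P\ra$, and
differentiation gives the usual identities (cf.\ \cite{GH})
\begin{equation}\label{eq-identities}
P_\theta=\ka^{-1}(\sin\theta,-\cos\theta),\qquad
S_{\theta\theta}+S=\ka^{-1},\qquad S_t=-\ka^\alpha.
\end{equation}
Thus $S$ satisfies
\begin{equation}\label{eq-S}
S_t=-(S_{\theta\theta}+S)^{-\alpha}\qquad\text{on }Q.
\end{equation}

We first check that the asymptotic lines do not move. This goes back to
\cite{CDKL}. We include a proof, with a large circle as barrier.

\begin{proposition}\label{prop-basic}
The function $S$ is continuous on $\overline Q$, and $S(0,t)=S(\pi,t)=1$ for all
$t\ge0$. In particular, $M_t$ is the graph of a function $f(\cdot,t)$ on $(-1,1)$.
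\end{proposition}

\begin{proof}
As a supremum of continuous functions, $S$ is lower semicontinuous on
$\overline Q$. By \eqref{eq-strip},
\[
S(\theta,t)\le S(\theta,0)\le|\cos\theta|+C_0\sin\theta,
\]
and $S(\cdot,0)$ is continuous on $(0,\pi)$. So all the assertions follow once we
know that $S(0,T)\ge1$ and $S(\pi,T)\ge1$ for each $T>0$. By symmetry we consider
only $\theta=0$.

Fix $\e>0$, take $R$ with $2R^{-\alpha}<\e$, and set
\[
w=\frac{S-R}{\cos\theta}+R+L\tan\theta+\e t
\qquad\text{on }[0,\tfrac\pi3]\times[0,T].
\]
This function is lower semicontinuous and $w(0,0)=1$. Hence, if $L$ is large,
$w\ge1-\e$ on $\{t=0\}\cup\{\theta=\frac\pi3\}$. Suppose that $w$ attains its
minimum at a point $(\theta_0,t_0)$ outside this set.

Since $-x_1\le S(0,t_0)$ on $M_{t_0}$, we have
$S(\theta,t_0)\le S(0,t_0)\cos\theta-x_2(\theta,t_0)\sin\theta$, and so
\[
w(\theta,t_0)\le w(0,t_0)+\big(L-x_2(\theta,t_0)\big)\tan\theta<w(0,t_0)
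\qquad\text{for small }\theta>0.
\]
Thus $\theta_0>0$. At $(\theta_0,t_0)$ we then have $w_\theta=0$,
$w_{\theta\theta}\ge0$ and $w_t\le0$. By \eqref{eq-identities}, at this point
\[
\ka^{-1}-R=(w\cos\theta)_{\theta\theta}+w\cos\theta
=w_{\theta\theta}\cos\theta\ge0.
\]
It follows that $w_t=\e-\ka^\alpha/\cos\theta\ge\e-2R^{-\alpha}>0$, a
contradiction. Therefore $S(0,T)+\e T=w(0,T)\ge1-\e$, and we let $\e\to0$.
\end{proof}

The convergence in Theorem \ref{thm-main} now takes the following form, with $m$
and $f_\alpha$ as in Proposition \ref{prop-translator} below.

\begin{theorem}[Convergence of the graphs]\label{thm-goal}
Let $\alpha>\frac12$. As $t\to\infty$, we have $\ka^\alpha(\theta,t)\to m\sin\theta$
uniformly on $(0,\pi)$, and
\[
f(\cdot,t)-f(0,t)\to f_\alpha\qquad\text{in }C^\infty_{\rm loc}((-1,1)).
\]
\end{theorem}

\subsection{The translator}
We call $U\in C(\overline Q)\cap C^\infty(Q)$ a \emph{subsolution} if
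\[
U_{\theta\theta}+U>0\quad\text{and}\quad
U_t\le-(U_{\theta\theta}+U)^{-\alpha}\qquad\text{on }Q,
\]
and a \emph{solution} if the second relation is an equality. By Proposition
\ref{prop-basic}, $S$ is a solution. If $U$ is a solution and $\lambda>0$, then so is
\[
U^\lambda(\theta,t):=\lambda\,U(\theta,\lambda^{-1-\alpha}t).
\]

\begin{proposition}\label{prop-translator}
For $\alpha>\frac12$, set
\begin{align*}
m&=\Big(\frac12\int_0^\pi(\sin s)^{1-\frac1\alpha}\,ds\Big)^{\alpha}<\infty,\\
P^*(\theta)&=(x_1^*,x_2^*)(\theta)
=\int_{\pi/2}^\theta(m\sin s)^{-\frac1\alpha}(\sin s,-\cos s)\,ds.
\end{align*}
Then $x_1^*$ is an increasing diffeomorphism from $(0,\pi)$ onto $(-1,1)$, and
$P^*$ traces the graph of a function $f_\alpha$ with $f_\alpha(0)=0$. Up to
vertical translations, this graph is the only translator asymptotic to
$\{x_1=\pm1\}$ as $x_2\to+\infty$ (with two vertical half-lines attached if
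$\alpha>1$). Moreover, $\sigma=-\la n,P^*\ra$ extends continuously to $[0,\pi]$
with $\sigma(0)=\sigma(\pi)=1$, and
\[
\Sigma(\theta,t):=\sigma(\theta)-mt\sin\theta
\]
is a solution.
\end{proposition}

\begin{proof}
The integral defining $m$ converges because $1-\frac1\alpha>-1$, and the claim
about $x_1^*$ follows from the value of $m$. A curve translates with velocity $v$
if and only if $\ka^\alpha=\la v,n\ra$. If the normal angle covers $(0,\pi)$, the
sign of $\ka$ forces $v=ce_2$ with $c>0$. By the first identity in
\eqref{eq-identities}, the arc $0<\theta<\pi$ is then a translate of
$(m/c)^{1/\alpha}P^*$, which has width $2$ exactly when $c=m$. Finally,
\[
\sigma(\theta)=\sigma(\pi-\theta)
=\int_\theta^{\pi/2}(m\sin s)^{-\frac1\alpha}\sin(s-\theta)\,ds.
\]
This tends to $1$ as $\theta\to0$ by monotone convergence, and
$\sigma''+\sigma=(m\sin\theta)^{-1/\alpha}$.
\end{proof}

\subsection{Comparison and uniqueness}

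\begin{lemma}[Comparison]\label{lem-comparison}
Let $U$ be a subsolution and $V$ a solution, with $U<V$ on
$\{0,\pi\}\times[0,\infty)$. Then
\[
U\le V+L\sin\theta\quad\text{on }\overline Q,\qquad\text{where}\quad
L=\sup_{0<\theta<\pi}\frac{U(\theta,0)-V(\theta,0)}{\sin\theta}<\infty.
\]
\end{lemma}

\begin{proof}
Fix $\e,T>0$ and let $w=(U-V)/\sin\theta-\e t$ on $(0,\pi)\times[0,T]$. As
$\theta\to0$ or $\theta\to\pi$, we have $w\to-\infty$ uniformly in $t$. So $L$ is
finite and $w$ attains its maximum. At a maximum point with $t>0$ we would have
$w_t\ge0$ and
\[
(U_{\theta\theta}+U)-(V_{\theta\theta}+V)
=w_{\theta\theta}\sin\theta+2w_\theta\cos\theta\le0.
\]
This gives
$U_t\le-(U_{\theta\theta}+U)^{-\alpha}\le-(V_{\theta\theta}+V)^{-\alpha}=V_t$, so
that $w_t\le-\e$, a contradiction. Hence $w\le L$, and we let $\e\to0$.
\end{proof}

\begin{corollary}\label{cor-unique}
Only one strictly convex complete solution starts from $M_0$.
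\end{corollary}

\begin{proof}
Let $S$ and $\tilde S$ be the support functions of two of them, and let
$\lambda>1$. Lemma \ref{lem-comparison} applies to $S$ and $\tilde S^\lambda$, with
$L\le0$ because $S(\cdot,0)\ge0$. Letting $\lambda\to1$ gives $S\le\tilde S$, and
the roles can be exchanged.
\end{proof}

\section{Scaling Estimates (Concavity and average speed)}

Both results of this section follow from Lemma \ref{lem-comparison} and the fact
that $S^\lambda=\Sigma^\lambda=\lambda$ at $\theta=0$ and $\theta=\pi$.

\begin{proposition}[Concavity]\label{prop-concave}
For each $(\theta,t)\in Q$, the function $\lambda\mapsto S^\lambda(\theta,t)$ is
concave on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $a,b>0$ and $0<\mu<1$, and put
\[
c=(1-\mu)a+\mu b,\qquad U=(1-\mu)S^a+\mu S^b.
\]
Write $r_a=S^a_{\theta\theta}+S^a$ and $r_b=S^b_{\theta\theta}+S^b$. Since
$r\mapsto r^{-\alpha}$ is convex,
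\[
-U_t=(1-\mu)r_a^{-\alpha}+\mu r_b^{-\alpha}
\ge\big((1-\mu)r_a+\mu r_b\big)^{-\alpha}=(U_{\theta\theta}+U)^{-\alpha},
\]
so $U$ is a subsolution. Let $\lambda>c$. At $\theta=0,\pi$ we have
$U=c<\lambda=S^\lambda$, and at $t=0$ we have $U=cS\le\lambda S=S^\lambda$. Lemma
\ref{lem-comparison} gives $U\le S^\lambda$. Letting $\lambda\to c$, we obtain
$U\le S^c$.
\end{proof}

\begin{remark}
The inequality $\partial_\lambda^2S^\lambda\le0$ at $\lambda=1$ reads
$\ka_t\ge-\ka/((1+\alpha)t)$. This is the Harnack inequality of \cite{Ch,An},
obtained here for non-compact curves with no bound on the curvature.
\end{remark}

\begin{proposition}[Average speed]\label{prop-average}
As $t\to\infty$, we have $S(\theta,t)/t\to-m\sin\theta$ uniformly on $[0,\pi]$.
\end{proposition}

\begin{proof}
Let $0<a<1<b$, and apply Lemma \ref{lem-comparison} to the pairs $(\Sigma^a,S)$ and
$(S,\Sigma^b)$. Since $\Sigma^\lambda=\lambda\sigma-\lambda^{-\alpha}mt\sin\theta$
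and $\sigma$ is bounded, there is a constant $C=C(a,b,\alpha,M_0)$ with
\[
-a^{-\alpha}mt\sin\theta-C\le S(\theta,t)\le-b^{-\alpha}mt\sin\theta+C
\qquad\text{on }\overline Q.
\]
Divide by $t$, let $t\to\infty$, and then let $a,b\to1$.
\end{proof}

\section{Convergence to the Translator}

We now prove Theorem \ref{thm-goal}. Together with Proposition
\ref{prop-translator} and Corollary \ref{cor-unique}, it gives Theorem
\ref{thm-main}.

\begin{proof}[Proof of Theorem \ref{thm-goal}]
\emph{Step 1: the speed.} For $(\theta,t)\in Q$, let
$\phi(\lambda)=S^\lambda(\theta,t)/t$. By \eqref{eq-identities},
\begin{equation}\label{eq-derivative}
\phi'(1)=\frac{S(\theta,t)}{t}+(1+\alpha)\,\ka^\alpha(\theta,t).
\end{equation}
By Proposition \ref{prop-concave}, for $0<h<1$,
\[
\frac{\phi(1+h)-\phi(1)}{h}\le\phi'(1)\le\frac{\phi(1)-\phi(1-h)}{h}.
\]
By Proposition \ref{prop-average}, $\phi(\lambda)\to-\lambda^{-\alpha}m\sin\theta$
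as $t\to\infty$, uniformly in $\theta$, for each fixed $\lambda$. The two
difference quotients therefore converge uniformly to
\[
\frac{1-(1+h)^{-\alpha}}{h}\,m\sin\theta
\qquad\text{and}\qquad
\frac{(1-h)^{-\alpha}-1}{h}\,m\sin\theta.
\]
Both fractions tend to $\alpha$ as $h\to0$. Hence $\phi'(1)\to\alpha m\sin\theta$
uniformly as $t\to\infty$. Since $S/t\to-m\sin\theta$, we conclude from
\eqref{eq-derivative} that
\begin{equation}\label{eq-limit}
\ka^\alpha(\theta,t)\to m\sin\theta\qquad\text{uniformly on }(0,\pi).
\end{equation}

\smallskip
\emph{Step 2: higher derivatives.} Differentiating \eqref{eq-S} in $t$ shows that
$u=\ka^\alpha$ satisfies
\[
u_t=A\,(u_{\theta\theta}+u),\qquad A=\alpha u^{1+\frac1\alpha}.
\]
We use two standard interior estimates for a bounded solution of such a linear
equation, with $A$ between two positive constants. The solution obeys a H\"older
bound which requires no regularity of $A$ (Krylov--Safonov \cite{KS}), and a
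$C^{k,\gamma}$ bound on $A$ yields a $C^{k+2,\gamma}$ bound on the solution
(Schauder; see \cite[Chapter IV]{Li}).

Fix $\delta>0$. By \eqref{eq-limit}, for all large $t$ the functions $u$ and $A$
lie between fixed positive constants on $[\delta,\pi-\delta]\times[t-1,t]$.
Applying the first estimate once and the second repeatedly, we bound every
derivative of $u(\cdot,t)$ on $[2\delta,\pi-2\delta]$, uniformly for large $t$. By
the Arzel\`a--Ascoli theorem, \eqref{eq-limit} holds in
$C^\infty_{\rm loc}((0,\pi))$.

\smallskip
\emph{Step 3: the curves.} Integrating the first identity in
\eqref{eq-identities}, we obtain
\[
P(\cdot,t)-P(\tfrac\pi2,t)\to P^*\qquad\text{in }C^\infty_{\rm loc}((0,\pi)).
\]
Since $|x_1|\le1$, every limit point $\xi$ of $x_1(\frac\pi2,t)$ as $t\to\infty$
satisfies $|\xi+x_1^*(\theta)|\le1$ for all $\theta$. As $x_1^*$ takes every value
in $(-1,1)$, this forces $\xi=0$. So $x_1(\cdot,t)$ converges locally smoothly to
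the diffeomorphism $x_1^*$, and the inverse functions converge in
$C^\infty_{\rm loc}((-1,1))$. Composing them with
$x_2(\cdot,t)-x_2(\frac\pi2,t)$ gives
\[
f(\cdot,t)-x_2(\tfrac\pi2,t)\to f_\alpha
\qquad\text{in }C^\infty_{\rm loc}((-1,1)).
\]
Since $f_\alpha(0)=0$, we may replace $x_2(\frac\pi2,t)$ by $f(0,t)$.
\end{proof}

\end{document}
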